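\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\rfr#1{eq.~(\ref{#1})}
\def\bds#1{\boldsymbol{#1}}
\def\nb{n_{\rm b}}

\begin{document}

\noindent{\bf\LARGE Excluding stable preferred-frame MOND with Solar System dynamics}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Planetary ephemerides constrain the sharpness of the MOND interpolating function $\mu(x)$, and a sharp enough function passes all such tests published so far. We derive a constraint that does not depend on sharpness. It applies to relativistic theories that add to general relativity a unit timelike vector, at rest in the cosmic frame, and any number of scalars, with an arbitrary shear-independent Lagrangian. In these theories the perihelia respond to $1-\mu$ itself, besides its gradient, while positivity of the energy forbids $x(1-\mu)$ to decrease. For any $\mu$ with a regular high-acceleration tail, published data on the Earth, Mars, Saturn, Uranus and Neptune give $x[1-\mu(x)]\leq 0.14$ for all $x\leq 5\times10^4$, at $95\%$ confidence. Every function with $\mu(x)\leq x$ reaches $0.25$ and is excluded at a nominal $3.6\sigma$ or more, whatever the amplitude and the exponent of its tail. The function usually fitted to rotation curves is excluded at about $10\sigma$.
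\end{abstract}

\noindent PACS: 04.50.Kd; 04.80.Cc; 95.10.Ce\\
Keywords: Modified theories of gravity; Preferred-frame effects; Celestial mechanics

\section{Introduction}
In MOND \cite{Mil83} the acceleration $A$ in the field of a spherical mass is related to the Newtonian one by
\begin{equation}
A\,\mu(x)=A_{\rm N},\qquad x=A/A_0,\qquad A_0=1.2\times10^{-10}\ {\rm m\ s^{-2}},
\end{equation}
with $\mu\approx x$ for $x\ll1$ and $\mu\approx1$ for $x\gg1$. We will work with the excess acceleration and its fractional value,
\begin{equation}
P\equiv A-A_{\rm N}=A_0\,x[1-\mu(x)],\qquad \epsilon\equiv P/A=1-\mu .
\end{equation}
Let $P_*$ be the largest excess reached for $x\leq5\times10^4$, i.e. below the acceleration of Neptune; this is the maximum halo acceleration of Ref.~\cite{Bra99}. The usual families of functions obey $\mu(x)\leq x$ however sharp their transition is, and setting $x=1/2$ gives
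\begin{equation}
P_*\geq A_0/4=3.0\times10^{-11}\ {\rm m\ s^{-2}}.\label{floor}
\end{equation}
The radial acceleration relation $A=A_{\rm N}/[1-\exp(-\sqrt{A_{\rm N}/A_0})]$, fitted to the SPARC galaxies \cite{McG16}, has $P_*=0.65A_0=7.8\times10^{-11}$ m s$^{-2}$.

A tail $\mu\approx1-k_0x^{-n}$ makes the perihelia regress, which requires $n\gtrsim1.5$ for $k_0\approx1$ \cite{Ser06}. Iorio \cite{Ior07} sought a test independent of $k_0$ and, from ratios of estimated precessions, reported the exclusion of $1\leq n\leq2$. The denominators of those ratios are compatible with zero, however, so their errors cannot be propagated linearly. For $n=2$, $k_0=1/2$ the predicted rate of Mars is $-1.5\times10^{-4}$ milliarcseconds per century (mas cy$^{-1}$), far below any current error.

The best present constraint comes from the quadrupole $Q_2$ induced by the field of the Galaxy \cite{Mil09,Bla11}, which is bounded by Cassini \cite{Hee14,Par26}. For the standard families of functions, in the two standard non-relativistic formulations, it conflicts with SPARC \cite{Des24} and limits $\epsilon$ to $2\%$ at $x\approx2$ \cite{Par26}. Sharp functions survive, and one of them fits the MIGHTEE galaxies \cite{Var26}. Simulations of comets \cite{Vok24} disfavour the functions tried there, given a model of the formation of the Oort cloud.

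Here we obtain an exclusion that is independent of $k_0$, of $n$ and of the shape of the transition, for a wide class of relativistic theories. The closest earlier work is that of Sanders \cite{San06}. He argued that a multi-field theory must produce either an anomalous force on the outer planets or preferred-frame effects. He estimated the latter heuristically and concluded that suitable functions satisfy both constraints. Flanagan \cite{Fla23} showed that, in the theory of Ref.~\cite{BlM11}, a positive kinetic energy is incompatible with an exact return to general relativity. Related conditions for a single scalar are in Refs.~\cite{Zha06,Bru07}. These results leave open the possibility that $\mu$ levels off slightly below unity, the difference being hidden in the measured Newtonian constant. We calculate the preferred-frame force for an arbitrary $\mu$ and show that the planetary data close this gap.

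\section{Constraints from the positivity of the energy}
Let $u^\mu$ be a unit timelike vector, hypersurface-orthogonal or not, with acceleration $A_\mu$, expansion $\theta$ and vorticity $\omega_{\mu\nu}$, and let $\varphi^I$ be any number of scalars. With $c=1$, we consider the action
\begin{equation}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\left[R+4F(A,\theta,\omega,\partial\varphi^I)\right]+S_{\rm matter}[g].\label{action}
\end{equation}
Our assumptions are the following.
\begin{itemize}
\item[(i)] $F$ is any scalar function that is even under $u^\mu\to-u^\mu$. It does not contain the shear of $u^\mu$, so that gravitational waves travel at the speed of light.
\item[(ii)] The static field of a spherical mass has no perturbations of negative energy.
\item[(iii)] Up to small perturbations, $u^\mu$ is at rest in the frame of the microwave background. The extra modes are much faster than the Sun, and in the planetary region they are not much slower than light.
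\item[(iv)] The tail is regular: $x\mu'(x)$ is non-negative and non-increasing for $4\times10^5\leq x\leq10^{11}$, i.e. from the orbit of Saturn to the surface of the Earth.
\end{itemize}
The last condition holds for $\mu=\mu_\infty-k_0x^{-n}$ with any $\mu_\infty$, $k_0\geq0$ and $n>0$, and for exponential tails. The class contains the shear-independent cases of the theories of Refs.~\cite{Zlo07,San11,Bon15}. Its simplest member is
\begin{equation}
F=f(A)-\lambda\theta^2/4.\label{proto}
\end{equation}

In the rest frame of the background vector $\bar u^\mu$ we write the weak-field metric as
\begin{equation}
ds^2=-(1+2\Phi)dt^2+2B_i\,dx^idt+[(1-2\Psi)\delta_{ij}+h_{ij}]dx^idx^j,
\end{equation}
with $B_i$ transverse and $h_{ij}$ transverse and traceless. We denote by $\bds u$ the covariant spatial components of the vector. To first order
\begin{equation}
\bds A=\nabla\Phi+\dot{\bds u},\qquad \theta=\nabla\cdot\bds u-3\dot\Psi,\qquad \bds\omega=\nabla\times\bds u .\label{kin}
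\end{equation}
We linearize these arguments but make no expansion in $A/A_0$. Since $B_i$ and $h_{ij}$ do not appear in \rfr{kin}, they obey the equations of general relativity. The Lagrangian of the other fields is
\begin{equation}
4\pi G\mathcal L=-\tfrac32\dot\Psi^2+\tfrac12(\nabla\Psi)^2-\nabla\Phi\cdot\nabla\Psi+F-4\pi G(\Phi T^{00}+\Psi T^{ii}).\label{lag}
\end{equation}
Define $\bds P=\partial F/\partial\bds A$, $F_\theta=\partial F/\partial\theta$, and the potential $\chi$ by $\nabla^2\chi=\nabla\cdot\bds P$. Varying $\Phi$, the longitudinal part of $\bds u$, and $\Psi$ gives, in this order,
\begin{align}
\nabla^2(\Psi-\chi)&=4\pi GT^{00},\label{e1}\\
F_\theta&=-\dot\chi,\label{e2}\\
\nabla^2(\Phi-\Psi)+3\ddot\Psi+3\dot F_\theta&=4\pi GT^{ii}.\label{e3}
\end{align}
After \rfr{e2} is inserted in \rfr{e3}, the pair $\Phi-\chi$, $\Psi-\chi$ obeys the linearized Einstein equations. For every $F$, therefore,
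\begin{equation}
g_{\mu\nu}=g^{\rm GR}_{\mu\nu}-2\chi\,(\eta_{\mu\nu}+2\bar u_\mu\bar u_\nu).\label{metric}
\end{equation}
This is the form that was postulated in Ref.~\cite{San97} to obtain the right deflection of light.

In a static, spherical field with a regular centre, the scalar equations integrate to $\partial F/\partial(\partial_r\varphi^I)=0$. The theory has an interpolating function when these relations fix the $\partial_r\varphi^I$ as smooth functions of $A$. Then $F$ and $P$ are functions of $A$ alone, with $dF/dA=P$, and \rfr{e1} reads $A-P(A)=A_{\rm N}$. Thus $P$ is the excess acceleration of the Introduction, with $A_{\rm N}$ computed from the constant $G$ of \rfr{action}.

Let us now perturb this solution, keeping the matter fixed, at an instant at which $\bds u=\dot\Psi=\dot\varphi^I=0$. By (i) we then have $F_\theta=0$, so that \rfr{e2} holds. The scalars and $\dot{\bds u}$, hence $\bds A$, are free initial data, and \rfr{e1} determines $\Psi$. The energy that follows from \rfr{lag} is
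\begin{equation}
E=\int\left(\frac{\bds P\cdot\dot{\bds u}}{4\pi G}-\mathcal L\right)d^3x
=\frac{1}{4\pi G}\int\left[\bds A\cdot\bds P-F-\tfrac12(\nabla\Psi)^2\right]d^3x,
\end{equation}
where the terms in $\Phi$ have cancelled by \rfr{e1}. Change $A(r)$ by $\delta A$ in a shell outside the mass, with the scalar gradients following their functions of $A$. Since $\partial_r\Psi=A_{\rm N}+P$, the integrand is $AP-F-(A_{\rm N}+P)^2/2$. Its derivative with respect to $A$ is $(A-A_{\rm N}-P)p$, where $p\equiv dP/dA$. This vanishes on the static solution, and at second order
\begin{equation}
\delta E=\frac{1}{8\pi G}\int p\,(1-p)\,(\delta A)^2\,d^3x .
\end{equation}
The shell can be placed at any radius, so (ii) requires
\begin{equation}
0\leq dP/dA\leq1.\label{mono}
\end{equation}
The excess acceleration cannot decrease as one approaches the Sun.

For \rfr{proto} the meaning of this condition is simple. Short radial waves obey $\dot\Psi=\dot\chi=\lambda\theta/2$ and $\dot u=\delta P(1-p)/p$, so that their speed is given by
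\begin{equation}
c_s^2=\frac{\lambda}{2+3\lambda}\,\frac{1-p}{p}.\label{speed}
\end{equation}
Deep in the MOND regime $0<p<1$. If $p$ were negative elsewhere, $c_s^2$ would be negative in one of the two regions, and short waves would grow arbitrarily fast.

By \rfr{mono}, a tail $1-k_0x^{-n}$ with $n>1$ is excluded for every $k_0$. In general, at the distance of any planet we must have
\begin{equation}
\epsilon\geq P_*/A.\label{lower}
\end{equation}
A constant $\epsilon\sim10^{-5}$ would satisfy \rfr{lower} out to Neptune and leave the inverse-square law exact. We therefore need to measure $\epsilon$ itself.

\section{Constraints from the planetary perihelia}
The Sun moves with velocity $\bds w$ relative to $\bar u^\mu$. From \rfr{kin} and eqs.~(\ref{e1})--(\ref{e3}),
\begin{equation}
\nabla\cdot(\bds A-\bds P)=4\pi G(T^{00}+T^{ii})+\dot\theta+3\ddot\chi .\label{ray}
\end{equation}
By (i) and (iii), the last two terms and the velocity corrections to $\bds P$ and to the scalar equations are of second order in $w$. To first order, $\chi$ is thus the static potential $\chi_0(r)$, with $d\chi_0/dr=P$, carried along by the Sun.\footnote{For \rfr{proto}, $\theta=2\dot\chi/\lambda$, so the vector is dragged by a fraction of $w$ of order $|\chi|/\lambda$. Since Galactic and cosmological potentials are at most of order $10^{-5}$, (iii) holds for $\lambda\gg10^{-5}$.}

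The second-order terms depend on the model and will turn out to be small. We evaluate them for \rfr{proto}. Where $\epsilon$ is constant, \rfr{ray} is a wave equation with the speed of \rfr{speed}. Its solution is $\chi\propto(R^2-|\bds w\times\bds R|^2/c_s^2)^{-1/2}$, where $\bds R$ is the separation from the Sun in the preferred frame. In terms of the position $\bds r$ in the Sun's frame, $R^2=r^2-(\bds w\cdot\bds r)^2$.

In the Sun's frame $\bar u^\mu=(1,-\bds w)/\sqrt{1-w^2}$. By \rfr{metric}, the Lagrangian per unit mass of a planet with velocity $\bds v$ gains the term
\begin{equation}
\frac{\delta g_{\mu\nu}\dot x^\mu\dot x^\nu}{2\sqrt{1-v^2}}\approx-\chi\left(1+2w^2+4\bds w\cdot\bds v+\tfrac32v^2\right).
\end{equation}
We restore $c$ and drop the terms that only rescale $\chi_0$ by $\mathcal O(w^2/c^2)$ or correct it by $\mathcal O(v^2/c^2)$. The disturbing function is then\footnote{The dropped terms, and those nonlinear in the potentials, change the Einstein precession by a fraction of order $\epsilon$. For the Earth this is about $0.2\%$ of the effect found below. The self-gravity of the Sun would matter only if $\epsilon$ rose again above $10^{-3}$ in its interior, which we exclude as part of the Newtonian limit. A planet of mass $m$ moves as a test body \cite{Bek84} up to terms of order $\sqrt{m/M}\,x\mu'$; this is why (iv) extends to the terrestrial surface gravity.}
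\begin{equation}
\mathcal R=-\chi_0-\frac{4\chi_0}{c^2}\,\bds w\cdot\bds v+\frac{1-\tau}{2c^2}\,rP\,(\bds w\cdot\hat{\bds r})^2,\qquad \tau\equiv\frac{c^2}{c_s^2}\geq0.\label{dist}
\end{equation}
The second term is the same in the whole class. It gives the acceleration
\begin{equation}
\delta\ddot{\bds r}=\frac{4P}{c^2}\,\bds v\times(\bds w\times\hat{\bds r}),\label{force}
\end{equation}
which is proportional to the whole local excess $P$, including the part that can be absorbed in the solar mass $M$. As a check, for constant $\epsilon$ \rfr{dist} corresponds to the post-Newtonian parameters $\alpha_1=-8\epsilon$ and $\alpha_2=-(1-\tau)\epsilon$. These are the known values for the quadratic vector theory \cite{Fos06}, whose orbital effects were studied in Refs.~\cite{Dam92,Ior14}.

Let $a$, $e$, $\nb$ and $f$ be the semimajor axis, the eccentricity, the mean motion and the true anomaly, and put $\eta=\sqrt{1-e^2}$ and $\beta=e/(1+\eta)$. Let $w_1$ and $w_2$ be the components of $\bds w$ towards the perihelion and towards $f=90^\circ$. We denote by $\dot\varpi$ the rate of rotation of the perihelion in the orbital plane.

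The first term of \rfr{dist} is a radial acceleration $-\epsilon GM/r^2$. Put $s=d\epsilon/d\ln r=2x\mu'(x)$. The Gauss equation and an integration by parts give the shift per revolution
\begin{equation}
\frac1e\int_0^{2\pi}\epsilon\cos f\,df=-\int_0^{2\pi}\frac{s\,\sin^2f}{1+e\cos f}\,df=-\frac{2\pi\bar s}{1+\eta},
\end{equation}
where $\bar s$ is a mean of $s$ over the orbit with a positive weight. For a power-law tail and $e\to0$ this is the precession used in Refs.~\cite{Ser06,Ior07}.

In the other two terms we may set $\chi_0=-\epsilon GM/r$ with $\epsilon$ constant along the orbit, because its variation only corrects the shift just found by a fraction of order $10^{-5}$. The time averages $\langle(a/r)\cos kf\rangle=(-\beta)^k$ then give
\begin{equation}
\langle\mathcal R\rangle_w=\frac{\epsilon\,\nb^2a^2}{c^2}\left\{4\nb a\,\beta w_2+\frac{1-\tau}{4}\left[w_1^2+w_2^2+\beta^2(w_1^2-w_2^2)\right]\right\}.\label{mean}
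\end{equation}
We apply the Lagrange equation $\dot\varpi=(\eta/\nb a^2e)\,\partial\langle\mathcal R\rangle/\partial e$, with $d\beta/de=\beta/(e\eta)$, and add the three contributions. The result is
\begin{equation}
y\equiv\frac{(1+\eta)\dot\varpi}{\nb}=\epsilon\left[K+(1-\tau)K'\right]-\bar s,\label{peri}
\end{equation}
where
\begin{equation}
K=\frac{4\nb a\,w_2}{c^2e},\qquad K'=\frac{w_1^2-w_2^2}{2c^2(1+\eta)}.
\end{equation}
Table~\ref{tab} lists these coefficients together with the extra-precessions estimated by Pitjeva and Pitjev with the EPM2011 ephemerides \cite{Pit13}.

\begin{table}[ht]
\caption{Orbital data \cite{Sim13}, coefficients of \rfr{peri} and estimated extra-precessions \cite{Pit13}. The Sun moves at $369.8$ km s$^{-1}$ towards ecliptic longitude $171.7^\circ$ and latitude $-11.1^\circ$ \cite{Pla20}.}\label{tab}
\begin{center}
\begin{tabular}{@{}lccc@{}}\hline
 & Earth & Mars & Saturn\\ \hline
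$\nb$ (mas cy$^{-1}$) & $1.296\times10^{11}$ & $6.891\times10^{10}$ & $4.400\times10^{9}$\\
$\nb a$ (km s$^{-1}$) & 29.78 & 24.13 & 9.66\\
$e$ & 0.01671 & 0.0934 & 0.0555\\
$\varpi$ (deg) & 102.9 & 336.1 & 93.1\\
$w_1,\ w_2$ (km s$^{-1}$) & $132,\ 338$ & $-347,\ -98$ & $73,\ 353$\\
$K$ ($10^{-6}$) & $26.82$ & $-1.13$ & $2.73$\\
$K'$ ($10^{-6}$) & $-0.27$ & $0.31$ & $-0.33$\\
$\dot\varpi$ (mas cy$^{-1}$) & $0.19\pm0.19$ & $-0.020\pm0.037$ & $-0.32\pm0.47$\\
$y$ ($10^{-12}$) & $2.93\pm2.93$ & $-0.58\pm1.07$ & $-145\pm213$\\ \hline
\end{tabular}
\end{center}
\end{table}

Consider first the Earth (E) and Mars (M). By (iv), $s$ does not decrease outwards, so $\bar s_{\rm M}\geq\bar s_{\rm E}$. For every $\tau\geq0$ the bracket in \rfr{peri} is at least $2.655\times10^{-5}$ for the Earth and is negative for Mars. Moreover, $\epsilon\geq0$ by \rfr{lower}. All the unknown terms thus enter the difference with the same sign, and
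\begin{equation}
y_{\rm E}-y_{\rm M}\geq2.655\times10^{-5}\,\epsilon_{\rm E}.
\end{equation}
Adding the two errors linearly, which covers any correlation between them, we have\footnote{An external quadrupole with $|Q_2|\leq5\times10^{-27}$ s$^{-2}$ shifts this difference by less than $10^{-12}$. For $Q_2>0$, as found in Refs.~\cite{Mil09,Bla11}, the shift is positive and its neglect is conservative.} $y_{\rm E}-y_{\rm M}=(3.5\pm4.0)\times10^{-12}$. Hence
\begin{equation}
\epsilon_{\rm E}\leq(1.32\pm1.51)\times10^{-7}.\label{eps}
\end{equation}

We now carry this bound outwards, where \rfr{lower} is more demanding. If $\delta=\epsilon-\epsilon_{\rm E}$ at a place where the acceleration is $A$, then
\begin{equation}
P_*\leq A\,(\epsilon_{\rm E}+\delta).\label{main}
\end{equation}
For Saturn, \rfr{peri} gives $\bar s<8\times10^{-10}$ at $3\sigma$. By (iv), the same bound holds for $s$ between the Earth and the perihelion of Saturn, at $9.02$ AU. There $A=7.29\times10^{-5}$ m s$^{-2}$ and $\delta\leq\bar s\ln9.02<2\times10^{-9}$, which is negligible.

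For Uranus and Neptune no assumption on $\mu$ is needed. Since $r^2A=GM/(1-\epsilon)$, $\delta$ is the fractional excess of the effective solar mass felt by the planet, up to corrections of relative order $e$. Anderson et al.\ \cite{And95} fitted this quantity to astrometry and Voyager ranging. They found $(0.32\pm0.49)\times10^{-6}$ for Uranus and $(-1.9\pm1.8)\times10^{-6}$ for Neptune, with errors equal to three times the formal ones. We replace the negative central value by zero, which weakens our bound. With $A=1.605\times10^{-5}$ and $6.54\times10^{-6}$ m s$^{-2}$, respectively, \rfr{main} yields
\begin{equation}
\frac{P_*}{10^{-11}\ {\rm m\ s^{-2}}}\leq
\begin{cases}
0.96\pm1.10 & \text{(Saturn)},\\
0.73\pm0.82 & \text{(Uranus)},\\
0.09\pm1.18 & \text{(Neptune)}.
\end{cases}\label{three}
\end{equation}
The arithmetic mean of three upper bounds is again an upper bound. In the same units, its error receives $0.48$ from $\epsilon_{\rm E}$, which is common to the three, and $0.26$ and $0.39$ from the two values of $\delta$. Treating these as independent, we obtain
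\begin{equation}
P_*\leq(0.59\pm0.67)\times10^{-11}\ {\rm m\ s^{-2}}.\label{result}
\end{equation}
The one-sided $95\%$ limit is $1.7\times10^{-11}$ m s$^{-2}$, that is
\begin{equation}
1-\mu(x)\leq\frac{0.14}{x}\qquad\text{for all }x\leq5\times10^4.\label{final}
\end{equation}
The smallest value allowed by \rfr{floor} lies $3.6\sigma$ above \rfr{result}, and the value of the radial acceleration relation lies more than $10\sigma$ above it.

\section{Discussion and conclusions}
Under assumptions (i)--(iv), the planetary data leave no interpolating function able to supply the excess acceleration that MOND needs in galaxies. Functions that return to unity faster than $1/x$, including the sharp ones that pass the Cassini test, have perturbations of negative energy. The others violate \rfr{final}. This removes the room left in Ref.~\cite{San06} for theories with the metric of \rfr{metric}. For shear-independent Lagrangians it also removes the possibility, considered in Refs.~\cite{San11,Bon15}, of hiding the preferred frame at high accelerations.

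At $x\approx2$ the Cassini limit is numerically tighter than \rfr{final} for the families and formulations for which $Q_2$ has been computed. Eq.~(\ref{final}) instead holds point by point up to $x=5\times10^4$, for any shape of the transition, monotonic or not. It also holds for any number of potentials, because the external-field problem never has to be solved. Since it uses only planetary accelerations, it cannot be evaded by suppressing $1-\mu$ inside the Sun or near pulsars. Nor can it be evaded by tuning $\alpha_2$ to zero.

No ephemeris was refitted here. The extra-precessions come from one team and were not estimated with \rfr{force} in the dynamical model, so the significances are nominal \cite{Fie24}. The exclusion of the radial acceleration relation has a wide margin. Saturn alone gives $6\sigma$ without the data of Ref.~\cite{And95}, and Neptune alone gives $5\sigma$ even if the errors of the perihelia are multiplied by ten. The exclusion of the limiting value $A_0/4$ needs both data sets at their stated accuracy. If the vector were at rest in the Galaxy, the Earth would have $w_2\approx-105$ km s$^{-1}$ and $K\approx-8.3\times10^{-6}$. With $\bar s\geq0$, \rfr{peri} would then give $\epsilon_{\rm E}\leq(-3.5\pm3.5)\times10^{-7}$, a limit comparable to \rfr{eps}.

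The result does not exclude MOND as a paradigm. It says nothing about modified inertia, bimetric or higher-derivative theories, or Lagrangians that depend on the shear. It also does not cover the theories of Refs.~\cite{BlM11,Sko21,BlS24}, whose Lagrangians do not contain $\theta$: by \rfr{e2} their MOND field cannot move relative to the vector, so (iii) fails. Finally, a tail that violates (iv) could be tuned so that $\bar s$ cancels the first term of \rfr{peri} planet by planet. No central force, however, can cancel the secular drift
\begin{equation}
\dot e=\frac{4\epsilon\,\nb^2a\,\eta\,w_1}{c^2(1+\eta)},
\end{equation}
which follows from \rfr{mean}. A global fit that includes \rfr{force} would test this last case as well.

\end{document}
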